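# Stokes Matrices of the Quantum Cohomology of Projective Spaces and the Hilbert Polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Guzzetti's theorem: up to signs and the action of the braid group, the Stokes matrix of the quantum cohomology of $\mathbf{CP}^{k-1}$ is the Gram matrix of $\mathcal O,\dots,\mathcal O(k-1)$. We pair one solution of the differential equation with its $n$-th rotation. Up to sign, the result is a polynomial in $n$, and its zeros show that it is the Hilbert polynomial. No integral representation and no Stokes factors are needed.

## 1. Introduction

This paper contains an elementary proof of the main result of Guzzetti [G, Theorems 2 and 2′], which determines the Stokes matrix of the quantum cohomology of $\mathbf{CP}^{k-1}$.

Following work of Cecotti and Vafa [CeV] and Zaslow [Z], Dubrovin [D1] conjectured that the Stokes matrix of a Fano variety with semisimple quantum cohomology is the Gram matrix $\chi(E_i,E_j)$ of a full exceptional collection. On $\mathbf{CP}^{k-1}$ one has Beilinson's collection $\mathcal O,\dots,\mathcal O(k-1)$ [Be]. Its Gram matrix has entries $\chi(\mathcal O(j-i))$, where
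$$\chi(\mathcal O(n))=\frac{(n+1)(n+2)\cdots(n+k-1)}{(k-1)!}$$
is the Hilbert polynomial. Let $N$ be the $k\times k$ matrix with ones just above the diagonal and zeros elsewhere. The Gram matrix is then $(I-N)^{-k}$. The theorem says that braids and sign changes bring the Stokes matrix to each of the "canonical forms"
$$(I+N)^k,\qquad (I-N)^k,\qquad (I-N)^{-k},$$
whose entries for $i\le j$ are $\binom{k}{j-i}$, $(-1)^{j-i}\binom{k}{j-i}$ and $\binom{k-1+j-i}{j-i}$.

Dubrovin [D2] treated $k=3$. For general $k$, Guzzetti applies steepest descent to a Mellin–Barnes integral, computes the Stokes factors, and reduces their product by matrix calculations, separately for even and odd $k$. Equivariant versions are in [TV] and [CoV]. Tanabé [T] uses the Laplace transform, Levelt's theorem and the quadratic invariant of a hypergeometric group. Cruz Morales and van der Put [CP] read the Stokes factors off a characteristic polynomial (see also [M], [GIL]), after which their product still has to be reduced by a braid.

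A more conceptual proof is due to Galkin, Golyshev and Iritani [GGI, Section 5]. It combines the asymptotics of the Mellin–Barnes integral, its expansion in terms of the Gamma class, the Hirzebruch–Riemann–Roch theorem, and mutations obtained by bending integration paths. It also yields the central connection matrix, which is not considered here.

Our proof works only with the two fundamental matrices that define the Stokes matrix. We take one column $g$ of one of them and pair it with its $n$-th rotation. Since the monodromy at the origin is unipotent, the result is $(-1)^n$ times a polynomial in $n$ of degree less than $k$. A limit along a single ray shows that this polynomial equals $1$ at $n=0$ and vanishes at $n=-1,\dots,1-k$. It is therefore $\chi(\mathcal O(n))$ (Theorem 1). A sorting argument then shows that the passage from the Stokes basis to the rotations of $g$ is a braid, without computing any entry of the change of basis (Theorem 2).

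Only two results are quoted: the existence theorem on which the definition of the Stokes matrix rests, and the form of the solutions at a nonresonant Fuchsian point.

Several ingredients are known, and we reprove them. Rotating a recessive solution is a classical device [Si], used for this equation in [D2] and [G]. Lemmas 3 and 4 have counterparts in [G, Section 3]. The pairing of Lemma 2 is standard [D2], [GGI]. Lemma 5 is a matrix form of the principle that mutations perform Gram–Schmidt orthogonalization [Bo] (see also [SS]). Close in spirit are the work of Horocholyn [Ho] on Toeplitz forms of Stokes matrices and that of Hateruma [Ha], who studies a rotation-invariant bilinear form and its triangular bases for the $tt^*$-Toda equations. Both start from the Stokes factors, and [Ha] also uses the Mellin–Barnes integral. The contribution here is to determine the pairing by its zeros, so that neither is required.

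The proof of the conjecture is complete at the end of Section 5. Section 6 treats $S^{-1}$. The two appendices, which the proofs do not use, identify our braids and their matrices with those of [G].

## 2. The differential system and its Stokes matrix

Let $k\ge2$. At the origin of the quantum cohomology of $\mathbf{CP}^{k-1}$, the system to be studied is
$$\frac{dy}{dz}=\Big(\mathcal U+\frac{\hat\mu}{z}\Big)y,\qquad \mathcal U=k(N+E_{k1}),\qquad \hat\mu=\operatorname{diag}\Big(\frac{k-1}2,\frac{k-3}2,\dots,\frac{1-k}2\Big),\tag{1}$$
where $E_{k1}$ is a matrix unit. The system at $(0,t^2,0,\dots,0)$ reduces to (1) by the rescaling $z\mapsto ze^{t^2/k}$ and a constant diagonal gauge. Solutions are functions on the universal covering of $\mathbf C^*$.

The Poincaré pairing $\eta=(\delta_{i+j,k+1})$ satisfies
$$\mathcal U^T\eta=\eta\,\mathcal U,\qquad \hat\mu\eta=-\eta\hat\mu.\tag{2}$$
For $m\in\mathbf Z$ put
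$$u_m=ke^{2\pi\mathrm i m/k},\qquad x_m=\frac1{\sqrt k}\big(e^{(2j-1)\pi\mathrm i m/k}\big)_{j=1,\dots,k}.$$
Then $\mathcal Ux_m=u_mx_m$ and $x_{m+k}=-x_m$. Moreover $x_m^T\eta x_n=\delta_{mn}$ for $|m-n|<k$.

**Definition:** A solution $y$ has *type $m$ on the ray $\theta$* if $e^{-u_mz}y(z)\to x_m$ as $z\to\infty$ with $\arg z=\theta$.

Thus $y$ has type $m+k$ exactly when $-y$ has type $m$.

Fix $0<\epsilon<\pi/k$. The numbers $\Re(u_me^{\mathrm i\epsilon})=k\cos(\epsilon+2\pi m/k)$ strictly decrease along the first $k$ terms of the sequence
$$m=0,\ -1,\ 1,\ -2,\ 2,\ \dots\tag{3}$$
Reducing these terms modulo $k$ and reading them backwards gives the *lexicographic order*
$$(m_1,\dots,m_k)=(\dots,\ 2,\ k-2,\ 1,\ k-1,\ 0).$$
Put $X=(x_{m_1},\dots,x_{m_k})$ and $U=\operatorname{diag}(u_{m_1},\dots,u_{m_k})$, so that $X^T\eta X=I$.

The eigenvalues of $\mathcal U$ are distinct, and $X^{-1}\hat\mu X$ is skew-symmetric by (2). The Stokes rays, on which $\Re((u_m-u_n)z)=0$ for some $u_m\neq u_n$, have arguments in $\frac\pi k\mathbf Z$. The classical existence theorem [BJL], [D2, Lecture 4] therefore provides unique fundamental matrices $Y_R$, $Y_L$ of the form $X(I+O(1/z))e^{zU}$ in the respective sectors
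$$-\pi<\arg z<\frac\pi k,\qquad\qquad 0<\arg z<\pi+\frac\pi k.$$
In particular, the $j$-th column of each has type $m_j$ on every ray of its sector.

**Definition:** The *Stokes matrix* $S$ is defined by $Y_L=Y_RS$.

This is the matrix called $S_{upper}$ in [G], with the same signs.

**Lemma 1:** *Let $y_1,\dots,y_k$ be solutions of types $m_1,\dots,m_k$ on the ray $\theta$. They form a basis, and the set of solutions of type $m_j$ on that ray is*
$$y_j+\langle y_i: i<j\rangle\quad\text{if }\theta=\epsilon,\qquad\qquad y_j+\langle y_i:i>j\rangle\quad\text{if }\theta=\epsilon\pm\pi.$$

**Proof:** The matrix $(y_1,\dots,y_k)e^{-zU}$ tends to the invertible matrix $X$. Hence the $y_i$ form a basis, and $\sum c_iy_i$ has type $m_j$ if and only if $c_ie^{(u_{m_i}-u_{m_j})z}\to\delta_{ij}$ for all $i$. On the ray $\epsilon$ the exponential decays for $i<j$ and grows for $i>j$. On the opposite rays the reverse holds. $\Box$

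In particular $S$ is upper unitriangular, that is, upper triangular with ones on the diagonal.

## 3. Two symmetries of the system

The rotation by $\pi$ gives a bilinear form. For vector or matrix solutions $y,v$ put
$$[y,v]=y(z)^T\,\eta\;v(e^{\pi\mathrm i}z).$$
The function $v(e^{\pi\mathrm i}z)$ solves (1) with $-\mathcal U$ in place of $\mathcal U$. By (2), the derivative of $[y,v]$ is zero, so $[y,v]$ is a constant.

**Lemma 2:** *We have $[Y_R,Y_R]=S^{-1}$ and $[Y_L,Y_L]=S^T$.*

**Proof:** Let $C=[Y_R,Y_L]$. On both rays $\epsilon$ and $\epsilon-\pi$,
$$e^{-zU}Ce^{zU}=\big(Y_R(z)e^{-zU}\big)^T\eta\,\big(Y_L(e^{\pi\mathrm i}z)e^{zU}\big)\longrightarrow X^T\eta X=I.$$
Each off-diagonal exponential grows on one of these rays, so $C=I$. Now use $Y_L=Y_RS$. $\Box$

The rotation by $2\pi/k$ gives an operator:
$$(\tau y)(z)=D\,y(e^{2\pi\mathrm i/k}z),\qquad D=\operatorname{diag}\big(e^{(2j-1)\pi\mathrm i/k}\big)_{j=1,\dots,k}=-e^{-2\pi\mathrm i\hat\mu/k}.$$

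**Lemma 3:** *The operator $\tau$ is an automorphism of the space of solutions, preserves $[\ ,\ ]$, and satisfies $(\tau+1)^k=0$. A solution $y$ has type $m$ on the ray $\theta$ if and only if $\tau y$ has type $m+1$ on the ray $\theta-2\pi/k$.*

**Proof:** The substitution $y=z^{\hat\mu}f(q)$, $q=z^k$, turns (1) into
$$q\frac{df}{dq}=(N+qE_{k1})f,$$
and turns $-\tau$ into the monodromy $f(q)\mapsto f(e^{2\pi\mathrm i}q)$. No two eigenvalues of the residue $N$ differ by a nonzero integer, so there is a fundamental matrix $H(q)q^N$ with $H$ holomorphic at $0$ [W, Chapter II]. Thus $-\tau$ is conjugate to the unipotent matrix $e^{2\pi\mathrm iN}$. The remaining claims follow from $D^T\eta D=\eta$, $Dx_m=x_{m+1}$ and $e^{2\pi\mathrm i/k}u_m=u_{m+1}$. $\Box$

## 4. Computation of the pairing

Let $g$ be the last column of $Y_L$, and put $g_m=\tau^mg$ for $m\in\mathbf Z$.

**Lemma 4:** *The solution $g_m$ has type $m$ on the ray $\theta$ whenever*
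$$0<\theta+\frac{2\pi m}k<2\pi+\frac\pi k.$$
*In particular, this holds on the ray $\epsilon$ for $0\le m\le k$, and on the ray $\epsilon+\pi$ for $|m|\le k/2$.*

**Proof:** By Lemma 3 we may take $m=0$. By definition, $g$ has type $m_k=0$ for $0<\theta<\pi+\pi/k$. The last column of the solution $Y_R(e^{-2\pi\mathrm i}z)$ has type $0$ for $\pi<\theta<2\pi+\pi/k$. By Lemma 1, only one solution has type $m_k$ on the ray $\epsilon+\pi$, so that column is $g$. $\Box$

**Theorem 1:** *For all integers $m,n$,*
$$[g_m,g_{m+n}]=(-1)^n\chi(\mathcal O(n)).$$
*Hence the matrix of $[\ ,\ ]$ on any $k$ consecutive solutions $g_{a+1},\dots,g_{a+k}$ is $(I+N)^{-k}$.*

**Proof:** Put $p(n)=[g,(-\tau)^ng]$. Since $\tau$ preserves the pairing, $[g_m,g_{m+n}]=(-1)^np(n)$.

Write $-\tau=1+Q$, with $Q^k=0$. Then $(-\tau)^n=\sum_{r=0}^{k-1}\binom nrQ^r$ for every integer $n$, so $p$ is a polynomial of degree less than $k$.

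Let $0\le m<k$ and let $z\to\infty$ on the ray $\epsilon$. By Lemma 4,
$$(-1)^mp(-m)=g_m(z)^T\eta\,g(e^{\pi\mathrm i}z)=\big(x_m^T\eta x_0+o(1)\big)\,e^{(u_m-u_0)z}.$$
The limit is $1$ for $m=0$. It is $0$ for $0<m<k$, because the exponential decays by (3). So
$$p(0)=1,\qquad p(-1)=\dots=p(1-k)=0.$$
These $k$ values force $p(n)=(n+1)\cdots(n+k-1)/(k-1)!$. The last assertion is the binomial series for $(I+N)^{-k}$. $\Box$

## 5. From $S$ to the canonical form

We recall the action of the braid group on upper unitriangular matrices $M=(M_{ij})$ [D2], [G]. A braid $\beta$ acts by
$$M^\beta=A^\beta(M)\,M\,A^\beta(M)^T.$$
For the generator $\beta_i=\beta_{i,i+1}$ and for its inverse, $A^\beta(M)$ is the identity matrix with the block in rows and columns $i,i+1$ replaced by
$$\begin{pmatrix}0&1\\1&-M_{i,i+1}\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}-M_{i,i+1}&1\\1&0\end{pmatrix},$$
respectively. Words act from left to right: $A^{\beta\gamma}(M)=A^\gamma(M^\beta)A^\beta(M)$. Both elementary moves preserve upper unitriangularity and change the sign of $M_{i,i+1}$, so their matrices cancel when one move follows the other.

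Let $w=(w_1,\dots,w_k)$ be a permutation. Let the letter $\beta_i$ exchange the entries of a list in positions $i$ and $i+1$. A *reduced word* of $w$ is a word $\beta_{i_1}\cdots\beta_{i_r}$ that takes $(1,\dots,k)$ to $w$ and exchanges an increasing pair at every step. Every permutation has one: sort it by adjacent exchanges and read the steps backwards.

**Definition:** A matrix has *left pivots $w$* if, for each $i$, the first nonzero entry of row $i$ is a $1$ in column $w_i$. It has *right pivots $w$* if the same holds for the last nonzero entry.

**Lemma 5:** *Suppose that $M$ and $M'=AMA^T$ are both upper unitriangular. Let $\beta_{i_1}\cdots\beta_{i_r}$ be a reduced word of $w$.*

*(a) If $A$ has left pivots $w$, then $A=A^\beta(M)$ with $\beta=\beta_{i_1}\cdots\beta_{i_r}$.*

*(b) If $A$ has right pivots $w$, then $A=A^\beta(M)$ with $\beta=\beta_{i_1}^{-1}\cdots\beta_{i_r}^{-1}$.*

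**Proof:** (a) We use induction on $r$. If $r=0$, then $A$ is upper unitriangular. So is $A^T=M^{-1}A^{-1}M'$, and therefore $A=I$.

Let $r>0$ and $i=i_r$, so that $w_i>w_{i+1}$. Put $B=A^{\beta_i^{-1}}(M')A$. This replaces the rows $a_i,a_{i+1}$ of $A$ by
$$a_{i+1}-M'_{i,i+1}a_i,\qquad a_i.$$
Since $a_i$ begins to the right of $a_{i+1}$, the two left pivots are simply exchanged. Also $BMB^T=(M')^{\beta_i^{-1}}$ is upper unitriangular. By induction $B=A^{\beta_{i_1}\cdots\beta_{i_{r-1}}}(M)$, and applying $\beta_i$ recovers $A$.

(b) If $r=0$, then $A=M'(A^T)^{-1}M^{-1}$ is both lower and upper unitriangular. For $r>0$ argue as above with $B=A^{\beta_i}(M')A$. Its new rows are $a_{i+1}$ and $a_i-M'_{i,i+1}a_{i+1}$, so the two right pivots are exchanged. $\Box$

We can now prove the main result. From here on, $w_i$ denotes the position of $i \bmod k$ in the list $(m_1,\dots,m_k)$. Explicitly,
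$$w=(k-2,\ k-4,\ \dots\ \dots,\ k-3,\ k-1,\ k).\tag{4}$$
The positive integers $k-2,k-4,\dots$ come first, followed by all the others in increasing order.

**Theorem 2:** *Let $\beta$ be any reduced word of the permutation (4), and let $\mathcal I=\operatorname{diag}(1,\dots,1,-1)$. Then*
$$S^\beta=\mathcal I\,(I+N)^k\,\mathcal I.$$
*Sign changes bring this matrix to $(I+N)^k$ and to $(I-N)^k$. A further braid brings $(I-N)^k$ to the Gram matrix $(I-N)^{-k}$ of $\mathcal O,\dots,\mathcal O(k-1)$.*

**Proof:** Let $G=(g_1,\dots,g_{k-1},-g_k)$. By Lemma 4, its $i$-th column has type $m_{w_i}$ on the ray $\epsilon$. By Lemma 1, $Y_R=GA$, where $A$ has left pivots $w$. Lemma 2 and Theorem 1 give
$$S^{-1}=A^T[G,G]A=A^T\,\mathcal I(I+N)^{-k}\mathcal I\,A.$$
Thus $ASA^T=\mathcal I(I+N)^k\mathcal I$. This matrix is upper unitriangular, so $A=A^\beta(S)$ by Lemma 5(a).

Conjugation by $\mathcal I$ gives $(I+N)^k$. Conjugation by $\operatorname{diag}(-1,1,-1,\dots)$ then gives $M=(I-N)^k$.

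Finally, $B=\eta M^{-1}$ has left pivots $(k,\dots,2,1)$. Since $\eta N^T\eta=N$,
$$BMB^T=\eta\,(M^{-1})^T\eta=(I-N)^{-k}.$$
By Lemma 5(a), $B$ is the matrix of a braid. $\Box$

**Remark:** The last braid is the half twist, which is used for the same purpose in [Z] and [G].

## 6. The case of $S^{-1}$

Put $h=\lceil k/2\rceil$. Let $\mathcal I'$ be the diagonal matrix whose first $h+1$ entries are $1$ and whose other entries are $-1$. Let
$$w'=\begin{cases}(1,2,4,6,\dots,k,\ k-1,k-3,\dots,3),&k\text{ even},\\[2pt](1,2,3,5,\dots,k,\ k-1,k-3,\dots,4),&k\text{ odd}.\end{cases}$$
For $k=2,3$ this is the identity. Take any reduced word of $w'$ and replace each letter by its inverse, obtaining a braid $\gamma$. Set $\beta'=\gamma$ for $k$ even and $\beta'=\beta_1\gamma$ for $k$ odd.

**Theorem 2′:** *We have $(S^{-1})^{\beta'}=\mathcal I'(I+N)^k\mathcal I'$. Its entries are $\binom k{j-i}$, with a minus sign exactly when $i\le h+1<j$, and conjugation by $\mathcal I'$ removes these signs.*

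**Proof:** Let $G'=(g_h,g_{h-1},\dots,g_{h-k+1})\,\mathcal I'$. By Theorem 1, $[G',G']=\mathcal I'(I+N^T)^{-k}\mathcal I'$. So $G'$ is a fundamental matrix, and we can write $Y_L=G'A'$. Lemma 2 gives $S^T=A'^T[G',G']A'$, that is,
$$A'S^{-1}A'^T=\mathcal I'(I+N)^k\mathcal I'.\tag{5}$$
It remains to show that $A'=A^{\beta'}(S^{-1})$.

Let $k$ be even. By Lemma 4, the $i$-th column of $G'$ has type $m_{w'_i}$ on the ray $\epsilon+\pi$. By Lemma 1, $A'$ has right pivots $w'$, and Lemma 5(b) applies.

Let $k$ be odd. The same statement about types holds for $i\ge3$, while the first two columns of $G'$ have types $m_2,m_1$ on the ray $\epsilon$. Apply Lemma 1 to the columns of $Y_L$ on these two rays. It shows that $A'$ is block diagonal,
$$A'=A_1\oplus A_2=(I_2\oplus A_2)(A_1\oplus I_{k-2}),$$
where $A_1$ has left pivots $(2,1)$ and $I_2\oplus A_2$ has right pivots $w'$. Lemma 5(a), applied to the upper left $2\times2$ block of (5), gives $A_1\oplus I_{k-2}=A^{\beta_1}(S^{-1})$. Lemma 5(b) then gives $I_2\oplus A_2=A^\gamma\big((S^{-1})^{\beta_1}\big)$. $\Box$

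## Appendix 1: The braids

Theorems 2 and 2′ allow any reduced word. We check that the braids chosen in [G, Lemmas 8 and 8′] are among those allowed. Empty products are omitted.

The first braid is
$$b_1b_2\cdots b_{\lfloor k/2\rfloor-2}\;(\beta_{k-3}\cdots\beta_2\beta_1),\qquad b_r=\beta_{k-4-r}\cdots\beta_{r+1}\beta_r.$$
The factor $b_r$ carries the number $k-2-2r$ leftwards to position $r$, and the last factor carries $k-2$ to the front. Each of these numbers passes only smaller ones, and the result is (4). So this is a reduced word of $w$.

For the second braid put $n=k-h-1$. Apart from the initial $\beta_1$ for odd $k$, it is obtained by inverting each letter of
$$c_n\cdots c_1\;d_{n-1}\cdots d_1,\qquad c_r=\beta_{h+2-r}\beta_{h+4-r}\cdots\beta_{h+r},\qquad d_r=\beta_{h+2}\beta_{h+3}\cdots\beta_{h+1+r}.$$
The factors $c_r$ carry the $n$ numbers $k-2n+1,\dots,k-3,k-1$ to the right end, past larger numbers only. The factors $d_r$ reverse their order, exchanging each pair once. So this is a reduced word of $w'$.

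## Appendix 2: The matrices of the braids

The entries of $A=A^\beta(S)$ and $A'=A^{\beta'}(S^{-1})$ were not needed above. They can be found by splitting the relation $(\tau+1)^k=0$ into two parts, an idea from [G, Section 5].

For $0\le m<k$, let $y^R_m$ and $y^L_m$ be the columns of type $m$ of $Y_R$ and $Y_L$. By Lemma 1, $y^R_m$ is the only solution of type $m$ on both rays $\epsilon$ and $\epsilon-\pi$. The same holds for $y^L_m$ with the rays $\epsilon$ and $\epsilon+\pi$. Lemma 4 therefore gives
$$y_0^R=-g_k,\qquad y^R_m=g_m\quad(k/2\le m<k),\qquad y^L_m=g_m\quad(0\le m\le k/2).$$
The remaining columns are, for $0<m<k/2$,
$$y^R_m=\sum_{n=m}^{k-m-1}\binom k{n-m}g_n=-\sum_{n=k-m}^{k+m}\binom k{n-m}g_n,\tag{6}$$
$$y^L_{k-m}=\sum_{n=m}^{k-m}\binom k{n+m}g_n=-\sum_{n=-m}^{m-1}\binom k{n+m}g_n.\tag{7}$$
Indeed, the two expressions in each line agree because $(\tau+1)^kg_{\pm m}=0$. By Lemma 4 and the ordering (3), those in (6) are dominated by $g_m$ on the ray $\epsilon$ and by $-g_{k+m}$ on the ray $\epsilon-\pi$, respectively. Both of these terms have type $m$. Those in (7) are dominated by $g_{k-m}$ on the ray $\epsilon$ and by $-g_{-m}$ on the ray $\epsilon+\pi$, and both of these have type $k-m$.

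The nontrivial columns of $A$ are read from the first expression in (6). Those of $A'$ are read from the second expression in (7), except for $k$ odd and $m=h-1$, where the first gives $y^L_h=g_h+kg_{h-1}$. These are the binomial matrices of [G, Propositions 1 and 1′].

**Example:** For $\mathbf{CP}^3$ we have $Y_R=(g_2,\ g_1+4g_2,\ g_3,\ -g_4)$ and $\beta=\beta_1$. Hence
$$S^\beta=\begin{pmatrix}1&4&6&-4\\0&1&4&-6\\0&0&1&-4\\0&0&0&1\end{pmatrix},\qquad S=\begin{pmatrix}1&-4&-20&10\\0&1&6&-4\\0&0&1&-4\\0&0&0&1\end{pmatrix},$$
in agreement with the tables in [G].
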